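\documentclass[a4paper,10pt,reqno]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\orb}{\mathrm{orb}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
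\DeclareMathOperator{\Hilb}{Hilb}

\title{Integral Morse Inequalities for Orbifolds\\ and their Crepant Resolutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Hepworth's Morse inequalities for orbifold cohomology so that they detect torsion, without changing the way critical points are counted. On every compact orbifold the remainder in the inequalities is bounded below by the torsion in orbifold $K$-theory. We prove that this $K$-theory is isomorphic, over the integers, to that of any projective crepant resolution. We then show that the orbifold Morse polynomial bounds the homology of such a resolution degree by degree over every field, provided that the complex dimension is at most four, or the automorphism groups are abelian, or the resolution is of Hilbert--Chow type. In general the bound holds outside an explicit set of small characteristics.
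\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we study what a Morse function on an orbifold knows about torsion. On a manifold the Morse inequalities hold over every field, so they bound the torsion in homology as well as the Betti numbers \cite{Pitcher}. Hepworth's inequalities for orbifolds \cite{H} are rational, and they become false if one simply changes the coefficients (Example~\ref{Kummer}). We will see that torsion can be recovered from $K$-theory, or from a crepant resolution.

Let $f$ be a Morse function on a compact almost-complex orbifold $\X$. A critical point $c$ has an automorphism group $\aut_c$ and an index $\ind_c$, which is a real representation of $\aut_c$. A conjugacy class $(g)$ in $\aut_c$ is \emph{orientable} if the centralizer $C(g)$ preserves the orientation of the fixed space $\ind_c^g$. Write $\iota(g)$ for the age of $g$ and
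\[M_t^\orb(f)=\sum_c\sum_{(g)\ \mathrm{orientable}}t^{\dim\ind_c^g+2\iota(g)}.\]
The main theorem of \cite{H} states that
\begin{equation}\label{Hep}M_t^\orb(f)=P_t^\orb(\X)+(1+t)R^\orb(t),\end{equation}
where $P^\orb_t$ is the Poincar\'e polynomial of Chen--Ruan cohomology and $R^\orb$ has non-negative coefficients. Omitting the shifts $2\iota(g)$ gives the version $M^\Lambda_t=P^\Lambda_t+(1+t)R^\Lambda$ for the inertia stack $\Lambda\X$. This needs no almost-complex structure, and $R^\Lambda(1)=R^\orb(1)$ when there is one.

Our results are lower bounds for these remainders. Let $\tau(B)$ denote the least number of generators of the torsion subgroup of an abelian group $B$.

\begin{thmA}
For every Morse function on every compact orbifold $\X$,
\[R^\Lambda(1)\geqslant\tau(K^0(\X))+\tau(K^1(\X)).\]
\end{thmA}

This follows quickly from a computation of Karoubi \cite{Karoubi}. The main work of the paper concerns resolutions. By a \emph{Gorenstein orbifold} we mean a smooth separated Deligne--Mumford stack $\X$ over $\C$, with quasi-projective coarse space $\bar\X$, in which each $\aut_x$ embeds in $\mathrm{SL}(T_x\X)$. A \emph{crepant resolution} is a projective birational morphism $\pi\colon Y\to\bar\X$ with $Y$ smooth and $K_Y=\pi^*K_{\bar\X}$.

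\begin{thmB}[Integral McKay correspondence in $K$-theory]
Let $Y$ be a crepant resolution of a compact Gorenstein orbifold $\X$. Then the topological $K$-groups $K^i(Y)$ and $K^i(\X)$ are isomorphic abelian groups for $i=0,1$. Hence $R^\orb(1)\geqslant\tau(K^0(Y))+\tau(K^1(Y))$ for every Morse function on $\X$.
\end{thmB}

There is no restriction here on the dimension or on the groups, but the isomorphism we obtain is not canonical. A local form of Theorem~B leads to inequalities in each degree. Let $n_c$ be the complex codimension of the fixed space of $\aut_c$ in $T_c\X$.

\begin{thmC}[Integral Orbifold Morse Inequalities]
Let $\pi\colon Y\to\bar\X$ be a crepant resolution of a compact Gorenstein orbifold, let $f$ be a Morse function on $\X$, and let $p$ be a prime. Suppose that each critical point $c$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $p\geqslant n_c-2$;
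\item[(b)] $p$ does not divide $|\aut_c|$;
\item[(c)] $\aut_c$ is abelian;
\item[(d)] in a linear chart at $c$, and up to smooth factors, $\pi$ is a product of Hilbert--Chow morphisms $\Hilb^m(\C^2)\to\Sym^m(\C^2)$.
\end{enumerate}
Then there is a polynomial $R_p$ with non-negative integer coefficients such that
\[M^\orb_t(f)=P_t(Y;\F_p)+(1+t)R_p(t).\]
If the hypothesis holds for all $p$, as it always does when $\dim_\C\X\leqslant4$, then the coefficient of $t^i$ in $R^\orb$ is at least $\tau(H_i(Y;\Z))$ for every $i$.
\end{thmC}

Example~\ref{Enriques} shows that all three bounds can be attained when \eqref{Hep} is strict. One would like Theorem~C without any hypothesis, and we have neither proved nor disproved this. What remains is the case of a prime $p\leqslant n_c-3$ dividing the order of a non-abelian $\aut_c$; see Question~\ref{Open}.

Hepworth computed the integer homology of the $K3$ surface from a Morse function on $[T^4/\Z_2]$, using a local calculation for $\C^2/\Z_2$. He asked whether this generalizes to other resolutions \cite[\S8]{H}, and announced a sequel that we have been unable to locate. Theorem~C gives an answer in the cases it covers, and Theorem~\ref{Local} generalizes his calculation. Other work on orbifold Morse theory includes rational inequalities for $\bar\X$ \cite{LT}, Morse complexes \cite{CH,BaoLiu}, and versions for Borel and Bredon homology \cite{Corrigan,BaoLawson}. As far as we know, none of it bounds the remainder in \eqref{Hep}.

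The rational McKay correspondence is due to Batyrev \cite{Batyrev} and Denef--Loeser \cite{DL}, with relative and global forms in \cite{Looijenga,LP,Yasuda}. McLean and Ritter \cite{MR} treat isolated singularities over fields of large characteristic. The isomorphism in Theorem~B is predicted by the derived McKay conjecture, whose known cases include \cite{BKR,BK,Kawamata}. Our proof avoids that conjecture. It combines Batyrev's stringy Euler number, the use of weak factorization as in \cite{BL}, and the observation that blow-up relations retain torsion \cite{GS,Ekedahl,SS}.

Section~\ref{Unstable} filters an orbifold by unstable sets and proves Theorem~A. Section~\ref{McKay} proves McKay correspondences over subsets of $\bar\X$, including Theorem~B. Section~\ref{LocalSection} computes the cohomology of the part of $Y$ over an unstable set. Theorem~C is deduced in Section~\ref{Inequalities}, and Section~\ref{Examples} contains examples.

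\section{Unstable Sets and Orbifold $K$-Theory.}\label{Unstable}

After fixing conventions in \S\ref{Conventions}, we cut $\X$ into one piece for each critical point in \S\ref{Filtration} and deduce Theorem~A.

\subsection{Conventions.}\label{Conventions}

If $\cT$ is a space or stack mapping to a space $B$, and $A\subset B$, then $\cT_A$ denotes the preimage of $A$. On cohomology groups a subscript $c$ indicates compact supports.

Orbifold $K$-theory is defined by orbifold vector bundles. If $\X=[M/H]$ with $H$ a compact Lie group, it is the equivariant theory $K^*_H(M)$ of \cite{Segal}. Such presentations exist for effective orbifolds and their substacks, using frame bundles, and for all compact orbifolds \cite{Pardon}. For compact $\X$ we have $\rk K^*(\X)=P^\Lambda_1(\X)$ \cite{AR}. We use the following result.

\begin{theorem}[\cite{Karoubi}; see also \cite{EP}]\label{Kar}
Let $V$ be a real representation of a finite group $G$. Then $K^*_c([V/G])$ is free abelian. Its rank is the number of classes $(g)$ for which $C(g)$ preserves the orientation of $V^g$.
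\end{theorem}

We also need Gysin maps over closed subsets. Let $E$ be ordinary cohomology or $K$-theory, let $\Gamma\subset M$ be a closed submanifold with stably complex normal bundle, and let $M'\subset M$ be closed. By continuity, a class in $E_c^*(\Gamma\cap M')$ extends to a neighbourhood in $M'$, uniquely after shrinking. Multiplying by the Thom class of $\Gamma$ gives a class in $E^*_c(M')$, whose restriction to $\Gamma\cap M'$ is the original class times the Euler class. This needs no transversality. It works equivariantly, and hence for orbifolds.

Any holomorphic map $\gamma\colon\Gamma\to F$ of manifolds, of relative dimension $d$, factors through a smooth closed embedding in some $F\times\C^N$. We therefore get maps $E_c^*(\gamma^{-1}C)\to E_c^{*-2d}(C)$ for closed $C\subset F$. They commute with extension by zero from open subsets of $\Gamma$, and they are isomorphisms when $\gamma$ is a bundle of affine spaces.

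\subsection{The filtration by unstable sets.}\label{Filtration}

Let $f$ be a Morse function on a compact orbifold $\X$, with critical values $a_1<\dots<a_m$. By \cite[\S\S4--5]{H} there are charts at the critical points in which $f=f(c)-|u_-|^2+|u_+|^2$, a metric that is Euclidean in these charts, and a flow $\phi_s$ of $-\nabla f$. Let $U_c\subset\bar\X$ be the set of points with $\phi_s(x)\to c$ as $s\to-\infty$. Let $X_k$ be the union of the $U_c$ with $f(c)\leqslant a_k$, and put $X_0=\emptyset$.

\begin{lemma}\label{Cells}
Each $X_k$ is closed, $X_m=\bar\X$, and $X_k\setminus X_{k-1}$ is the topological disjoint union of the $U_c$ with $f(c)=a_k$. There is an equivalence $[\ind_c/\aut_c]\simeq\X_{U_c}$ which near the origin is the inclusion of $\{u_+=0\}$.
\end{lemma}
\begin{proof}
Every trajectory issues from a critical point. So $X_m=\bar\X$, and $X_k$ is the closed set on which $f\circ\phi_s\leqslant a_k$ for all $s$. For small $\epsilon$, the open subset of $X_k\setminus X_{k-1}$ where $f>a_k-\epsilon$ is the disjoint union of the discs $\{u_+=0,\ |u_-|^2<\epsilon\}/\aut_c$. Its images under $\phi_s$ increase to $X_k\setminus X_{k-1}$. On each disc the flow is $u_-\mapsto e^{2s}u_-$, so the flow extends the inclusion of the disc to the required equivalence.
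\end{proof}

\begin{proof}[Proof of Theorem A]
For a finitely generated $\Z/2$-graded group $B$ put $\mu(B)=\rk B+2\tau(B^0)+2\tau(B^1)$. Suppose that
\[\cdots\to A^i\to B^i\to C^i\to A^{i+1}\to\cdots\]
is exact and $C$ is free. We claim that $\mu(B)\leqslant\mu(A)+\rk C$.

Let $I^i\subset A^i$ be the image of $C^{i-1}$, of rank $r_i$. Then $B^i$ is the sum of $A^i/I^i$ and a free group. As $A^i/I^i$ has rank $\rk A^i-r_i$ and can be generated by $\rk A^i+\tau(A^i)$ elements, $\tau(B^i)\leqslant\tau(A^i)+r_i$. Also $\rk B=\rk A+\rk C-2r_0-2r_1$, and the claim follows.

Apply the claim, for $k=m,\dots,1$, to the groups $K_c^*$ of the parts of $\X$ over $\bar\X\setminus X_k$, $\bar\X\setminus X_{k-1}$ and $X_k\setminus X_{k-1}$. Lemma~\ref{Cells} and Theorem~\ref{Kar} give $\mu(K^*(\X))\leqslant M_1^\Lambda(f)=\rk K^*(\X)+2R^\Lambda(1)$.
\end{proof}

\section{The McKay Correspondence over a Subset.}\label{McKay}

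In this section $\X$ is a Gorenstein orbifold of dimension $n$, not necessarily compact, and $\pi\colon Y\to\bar\X$ is a crepant resolution. We state three comparisons between $\X$ and $Y$, join $\X$ to $Y$ by elementary moves in \S\ref{Moves}, and give the proofs in \S\ref{McKayProofs}.

\begin{theorem}\label{Relative}
Let $A\subset\bar\X$ be closed and semialgebraic.
\begin{enumerate}
\item $K_c^i(Y_A)\cong K_c^i(\X_A)$ for $i=0,1$.
\item If the prime $p$ divides no $|\aut_x|$, then $H_c^*(Y_A;\F_p)$ and $H^*_c(\overline{\Lambda\X}_A;\F_p)$ have the same total dimension.
\item $R\pi_*\Q_Y\cong\bigoplus_\alpha R\epsilon_{\alpha*}\Q[-2\iota_\alpha]$, where $\epsilon_\alpha$ runs over the maps to $\bar\X$ from the components of $\overline{\Lambda\X}$ and $\iota_\alpha$ is the age of the component.
\end{enumerate}
\end{theorem}

Theorem~B is part~1 with $A=\bar\X$, together with Theorem~A. Part~3 is a sheaf-theoretic form of the known rational correspondence (compare \cite{Looijenga}). We include a proof because we need exactly this form.

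\subsection{Models and moves.}\label{Moves}

\begin{definition}
A \emph{model} is a smooth Deligne--Mumford stack $\cZ$ with a proper birational map $\varphi\colon\cZ\to\bar\X$ and a simple normal crossings divisor $D=\bigcup D_j$, such that $K_\cZ=\varphi^*K_{\bar\X}+\sum(\nu_j-1)D_j$ for positive integers $\nu_j$, the \emph{weights}. The \emph{moves} are the following operations and their inverses.
\begin{enumerate}
\item[(i)] Blow up a smooth connected centre of codimension $r$ having normal crossings with $D$, and add the exceptional divisor to $D$. Its weight is $\nu_0=r+\sum_{j\in I}(\nu_j-1)$, where $I$ indexes the $D_j$ containing the centre.
\item[(ii)] Take the $r$th root stack along some $D_j$. This multiplies $\nu_j$ by $r$.
\item[(iii)] Add to $D$ a component of weight $1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{Connect}
The models $(\X,\emptyset)$ and $(Y,\emptyset)$ are joined by moves. If $p$ divides no $|\aut_x|$, all roots can be taken of order prime to $p$.
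\end{lemma}
\begin{proof}
The destackification theorem (\cite{Bergh}, \cite[Theorem B]{BR}) gives a sequence of blow-ups (i) and roots (ii) that turns $(\X,\emptyset)$ into an iterated root stack along a simple normal crossings divisor in a smooth variety $Z$, projective over $\bar\X$. Kresch \cite{Kresch} shows that the roots can be taken prime to $p$ under our hypothesis; see also \cite[\S1]{BR}. Undoing the final roots, we reach a model on $Z$.

Choose a dense open $U\subset\bar\X$ over which $Z$ and $Y$ are isomorphic to $U$ and the boundary of $Z$ is empty. By Hironaka's principalization, moves (i) and (iii) make the boundary equal to the complement of $U$ in both. Weak factorization \cite[Theorem 0.3.1]{AKMW}, applied to compactifications, joins the two results by blow-ups and blow-downs whose centres lie in the boundary and have normal crossings with it. Each intermediate variety is projective over one of the two ends, and hence over $\bar\X$.
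\end{proof}

\subsection{Proofs.}\label{McKayProofs}

For parts~1 and~2 we attach a class $[\cT]$ in a $\Q$-vector space to each model and to each smooth closed substack of a model.

For part~1, $[\cT]$ is the class of $K^*_c(\cT_A)$ in the rationalized Grothendieck group of finitely generated $\Z/2$-graded abelian groups under \emph{direct sum}. Finite generation follows by triangulating the coarse space compatibly with $A$ and the isotropy strata. By the structure theorem for abelian groups, the class determines the group. For part~2, $[\cT]=\dim H_c^*(\overline{\Lambda\cT}_A;\F_p)$, and we only allow automorphism groups of order prime to $p$.

\begin{lemma}\label{Blowup}
Let $\tilde\cT\to\cT$ be the blow-up of a smooth centre $\cC$ of codimension $r$, or the $r$th root along a smooth divisor $\cC$. Let $\cE$ be the reduced preimage of $\cC$. Then
\[[\cE]=r[\cC],\qquad[\tilde\cT]=[\cT]+(r-1)[\cC].\]
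\end{lemma}
This includes $r=0$, when the blow-up deletes the components $\cC$.
\begin{proof}
Take $r\geqslant1$ and consider $K$-theory first. Let $h=\mathcal O(-\cE)|_\cE$. Then
\[K_c^*(\cE_A)=\bigoplus_{i=0}^{r-1}h^iK_c^*(\cC_A),\]
each summand being a copy of $K_c^*(\cC_A)$. For a blow-up this is the projective bundle theorem \cite{Segal}. For a root, $\cE\to\cC$ is a $\mu_r$-gerbe, and this is the decomposition of vector bundles under the action of $\mu_r$.

Put $Q=K_c^*(\cE_A)/K_c^*(\cC_A)$. Since $\tilde\cT\setminus\cE\simeq\cT\setminus\cC$, there is a long exact sequence
\[\cdots\to K_c^*(\cT_A)\to K_c^*(\tilde\cT_A)\to Q\to\cdots.\]
The Gysin map from $\cE_A$ to $\tilde\cT_A$ followed by restriction is multiplication by $1-h$. This sends $\bigoplus_{i\leqslant r-2}h^iK_c^*(\cC_A)$ isomorphically onto $Q$. So the sequence splits, and both formulas follow.

Now consider part~2. Here a stack and its coarse space have the same $\F_p$-cohomology. The argument just given, with $c_1(h)$ in place of both $h$ and $1-h$, proves the projective bundle and blow-up formulas for $\dim H_c^*(-_A;\F_p)$. Over each component of $\Lambda\cC$ the normal bundle of $\cC$ splits into eigenbundles $N^\theta$, with eigenvalues $e^{2\pi i\theta}$ and ranks summing to $r$. For a blow-up, $\Lambda\cE$ is the disjoint union of the $\PP(N^\theta)$. The stack $\Lambda\tilde\cT$ consists of the blow-up of $\Lambda\cT$ along $\Lambda\cC$, whose normal bundle is $N^0$, and the $\PP(N^\theta)$ with $\theta\neq0$. For a root, $\overline{\Lambda\cE}$ is $r$ copies of $\overline{\Lambda\cC}$, and $\overline{\Lambda\tilde\cT}$ is $\overline{\Lambda\cT}$ together with $r-1$ such copies. In each case the formulas follow by adding.
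\end{proof}

\begin{proof}[Proof of Theorem~\ref{Relative}, parts 1 and 2]
For a model put $b_j=\nu_j^{-1}-1$, $b_J=\prod_{j\in J}b_j$ and $D_J=\bigcap_{j\in J}D_j$, with $D_\emptyset=\cZ$. Define
\[S(\cZ,D)=\sum_Jb_J[D_J].\]
Then $S(\X,\emptyset)=[\X]$ and $S(Y,\emptyset)=[Y]$. By Lemma~\ref{Connect} it suffices to check that the moves preserve $S$. Move (iii) does, since the new $b_j$ is zero.

Take an $r$th root along $D_1$. For $1\notin J$, Lemma~\ref{Blowup} shows that the terms indexed by $J$ and $J\cup\{1\}$ together change by $b_J[D_{J\cup\{1\}}]$ times
\[(r-1)+r\Big(\frac1{r\nu_1}-1\Big)-\Big(\frac1{\nu_1}-1\Big)=0.\]

Now blow up $\cC$. Write $J=J'\sqcup J''$ with $J'\subset I$ and $J''\cap I=\emptyset$. Then $D_J$ is blown up along $\cC\cap D_{J''}$, which has codimension $r-|J'|$ in it. Counting also the new strata in the exceptional divisor, $S$ changes by $\sum_{J''}b_{J''}[\cC\cap D_{J''}]$ times
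\[\sum_{J'\subset I}b_{J'}\big((r-|J'|-1)+(r-|J'|)b_0\big)=\sum_{J'\subset I}b_{J'}\Big(\frac{r-|J'|}{\nu_0}-1\Big).\]
Put $\Pi=\prod_{j\in I}\nu_j^{-1}$. Then $\sum b_{J'}=\Pi$ and $\sum|J'|b_{J'}=\Pi\sum_{j\in I}(1-\nu_j)$. So the last sum vanishes by the formula for $\nu_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Relative}, part 3]
For a variety $T$ over $\bar\X$, let $\{T\}$ be the class of the direct image with compact supports of $\Q_T$ in the Grothendieck group of mixed Hodge modules on $\bar\X$ \cite{Saito}. This class is additive in $T$. The group is a free $\Z[q^{\pm1}]$-module, where $q$ is the twist by $\Q(-1)$. We extend scalars to $\Q(q^{1/N})$, with $N$ sufficiently divisible.

Let $(z,g)$ be a point of $\overline{\Lambda\cZ}$. Choose coordinates $y_1,\dots,y_n$ at $z$ in which $g$ is diagonal, with eigenvalues $e^{2\pi i\theta_k}$, and the components of $D$ are coordinate hyperplanes. Let $a_k$ be the weight of $\{y_k=0\}$ if this lies in $D$, and $1$ otherwise. Define
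\begin{equation}\label{Density}
w(z,g)=(q-1)^n\sum_{m_k>0,\ m_k\in\theta_k+\Z}q^{-a_1m_1-\dots-a_nm_n}.
\end{equation}
This is a product of $n$ geometric series. A coordinate with $a_k=1$ contributes $1$ if $\theta_k=0$, and $q^{1-\theta_k}$ if $0<\theta_k<1$. The function $w$ is constructible, and we set $\int w=\sum_ss\{w^{-1}(s)\}$. For $(Y,\emptyset)$ this is $\{Y\}$. For $(\X,\emptyset)$ it is $\sum_\alpha q^{\iota_\alpha}\{\overline{\Lambda\X}_\alpha\}$, after replacing $g$ by $g^{-1}$.

We check that the moves preserve $\int w$. Move (iii) does not change $w$. A root along $\{y_1=0\}$ replaces each point $(z,g)$ of that divisor by $r$ points, one for each solution of $r\tilde\theta_1\equiv\theta_1$, and replaces $a_1$ by $ra_1$. The substitution $m_1=r\tilde m_1$ shows that their values of $w$ sum to $w(z,g)$.

For the blow-up of $\{y_1=\dots=y_r=0\}$, the fibre of the inertia stacks over $(z,g)$ is $\bigsqcup_\theta\PP(N^\theta_z)$. It is the union of tori $T_L$ of dimension $|L|-1$, on which the non-zero homogeneous coordinates are those in $L$. Here $L\subset\{1,\dots,r\}$ is any non-empty set on which $\theta_k$ has a constant value $\theta$. At a point of $T_L$ the pairs $(\theta_k,a_k)$ are:
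\begin{itemize}
\item $(\theta,a_1+\dots+a_r)$ for the exceptional divisor;
\item $(\theta_k-\theta,a_k)$ for $k\leqslant r$ outside $L$;
\item $(0,1)$ for the $|L|-1$ directions along $T_L$;
\item the old pairs for $k>r$.
\end{itemize}
Hence $(q-1)^{|L|-1}$ times the new $w$ is the part of \eqref{Density} in which $L$ is the set where $m_1,\dots,m_r$ attain their minimum. Summing over $L$ gives $w(z,g)$.

This fibrewise identity can be integrated. Indeed, over each stratum of $\Lambda\cC$, the level sets of the new $w$ are Boolean combinations of projective subbundles of the $\PP(N^\theta)$, and a $\PP^k$-bundle of this kind multiplies $\{-\}$ by $1+q+\dots+q^k$.

We conclude that $R\pi_*\Q_Y$ and $\bigoplus R\epsilon_{\alpha*}\Q(-\iota_\alpha)[-2\iota_\alpha]$ have the same class. Both are pure of weight zero, since the $\overline{\Lambda\X}_\alpha$ are rational homology manifolds and are finite over $\bar\X$. Such a complex is a sum of objects $M[-k]$ with $M$ simple of weight $k$, so it is determined by its class.
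\end{proof}

\section{The Cohomology over an Unstable Set.}\label{LocalSection}

We now compute $H^*_c(Y_{U_c})$. In \S\ref{LocalModels} we reduce to a linear problem and state the answer. Two supporting lemmas are proved in \S\ref{Supporting}, and the answer is proved in \S\ref{LocalProof}.

\subsection{Local models.}\label{LocalModels}

\begin{lemma}\label{Model}
Let $\pi$ be a crepant resolution of a Gorenstein orbifold, let $x\in\bar\X$, and put $W=T_x\X$ and $G=\aut_x$. In a linear holomorphic chart at $x$, the map $\pi$ agrees near $x$ with a crepant resolution $\rho\colon Y_0\to W/G$ that is equivariant for the centralizer of $G$ in $\mathrm{GL}(W)$ and for translations by $W^G$.
\end{lemma}
\begin{proof}
Since $\bar\X$ is $\Q$-factorial, there is an exceptional divisor $E$ with $-E$ relatively very ample. Then $Y$ is the blow-up of the ideal $\mathcal I=\pi_*\mathcal O(-E)$.

Let $\xi$ be an invariant holomorphic vector field near $0\in W$, and let $\Omega$ be a constant volume form. Invariant holomorphic forms extend to any resolution of $W/G$ \cite{Steenbrink}. So the contraction of $\Omega$ with $\xi$ extends to $Y$. By crepancy $\Omega$ extends without zeros, and therefore $\xi$ lifts to $Y$. The flow of the lift preserves the exceptional locus, so $\xi\mathcal I\subset\mathcal I$.

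Taking $\xi$ to be the Euler field shows that the stalk $\mathcal I_x$ is generated by a homogeneous ideal of $\C[W]^G$. Let $Y_0$ be the blow-up of this ideal. It agrees with $Y$ near $x$, so by scaling it is smooth and crepant everywhere. The ideal is preserved by all invariant linear and constant vector fields. These generate the two groups in the statement, which are connected.
\end{proof}

In particular $Y_0$ is the product of $W^G$ and a resolution of $(W/W^G)/G$. For a real subrepresentation $V\subset W$ write $Y(V)=\rho^{-1}(V/G)$.

\begin{proposition}\label{Linearize}
Let $c$ be a critical point, let $\rho$ be the local model at $c$, and let $V\subset W$ be any real subrepresentation isomorphic to $\ind_c$. Then $H_c^*(Y_{U_c};\F)\cong H^*_c(Y(V);\F)$ for every field $\F$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Model}, the cohomology sheaves of $\mathcal K=R\pi_*\F$ are locally constant along any path on which $|\aut_x|$ is constant. So if $j_s\colon\ind_c/G\to\bar\X$ is a homotopy whose tracks are such paths, then $j_0^*\mathcal K\cong j_1^*\mathcal K$, by proper base change for the projection along $[0,1]$. The same holds for $R\rho_*\F$.

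Start with the parametrization $j$ of $U_c$ from Lemma~\ref{Cells}, for which $H_c^*(Y_{U_c};\F)=H^*_c(\ind_c/G;j^*\mathcal K)$. Shrink it radially until it lies in the chart and lifts to an equivariant embedding $\tilde\jmath\colon\ind_c\to W$. Deform this to its derivative through the maps $v\mapsto\tilde\jmath(sv)/s$. Finally move the image to $V$ through subrepresentations. This is possible because those of a given isomorphism type form a product of Grassmannians. All these homotopies preserve stabilizers.
\end{proof}

The last step also shows that $H^*_c(Y(V);\F)$ depends only on the isomorphism type of $V$.

\begin{theorem}\label{Local}
Let $G\subset\mathrm{SL}(W)$ be finite, let $\rho\colon Y_0\to W/G$ be a crepant resolution with the equivariance of Lemma~\ref{Model}, and let $V\subset W$ be a real subrepresentation.
\begin{enumerate}
\item $K_c^*(Y(V))$ is free.
\item $H_c^*(Y(V);\Q)$ has Poincar\'e polynomial $\sum t^{\dim V^g+2\iota(g)}$, summed over the orientable classes $(g)$.
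\item $H_c^*(Y(V);\Z)$ has no $p$-torsion if one of the conditions (a)--(d) of Theorem~C holds at the origin.
\end{enumerate}
\end{theorem}

\subsection{Two supporting lemmas.}\label{Supporting}

The first lemma is a relative form of the Bia{\l}ynicki-Birula decomposition. The splitting by closures of graphs is as in \cite{Karpenko}.

\begin{lemma}\label{BBLemma}
Let $\C^*$ act on a smooth quasi-projective variety $Z$, and let $Z\to B$ be an invariant morphism that is proper on the fixed locus. Suppose that the set $Z^+$ of points having a limit as $s\to0$ is closed. Let $A\subset B$ be closed, and let $E$ be ordinary cohomology or $K$-theory. Then
\[E_c^*(Z^+_A)\cong\bigoplus_FE_c^{*-2d_F}(F_A),\]
where $F$ runs over the components of the fixed locus and the $d_F$ are integers.
\end{lemma}
\begin{proof}
Each $F$ is smooth, and its attracting set $F^+\to F$ is a bundle of affine spaces, say of dimension $d_F$ \cite{BB}. An equivariant projective embedding orders the components so that the union $Z_k$ of the first $k$ attracting sets is closed.

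Let $F$ be the $k$th component. Let $\Gamma$ be a resolution, unchanged over $F^+$, of the closure in $Z_k\times_BF$ of the graph of $F^+\to F$. Then $\Gamma\to Z_k$ is proper and is an isomorphism over the open set $F^+$. Extension by zero, pullback and the Gysin map compose to give
\[E^*_c(F^+_A)\to E^*_c((Z_k)_A)\to E^*_c(\Gamma_A)\to E_c^{*-2d_F}(F_A).\]
This is the Gysin isomorphism of $F^+\to F$. So the long exact sequence for $(Z_{k-1})_A\subset(Z_k)_A$ splits, and we conclude by induction.
\end{proof}

\begin{lemma}\label{AHSS}
Let $F$ be a smooth connected variety of dimension $d$, and let $C\subset F$ be closed and semialgebraic with $K_c^*(C)$ torsion-free. If $\dim_\R C\leqslant2p$ or $d\leqslant p+1$, then $H_c^*(C;\Z)$ has no $p$-torsion.
\end{lemma}
\begin{proof}
Consider the Atiyah--Hirzebruch spectral sequence from $H_c^*(C;\F_p)$ to $K_c^*(C;\Z/p)$. The latter has order $p^{\rk H_c^*(C)}$, so it suffices to show that the sequence degenerates. Recall that $d_r=0$ unless $r\equiv1\pmod{2p-2}$, and that $d_{2p-1}$ is a unit multiple of the Milnor operation $Q_1$.

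The group $H^2_c(C;\Z)$ is torsion-free, since a non-trivial line bundle $L$ of finite order would give a non-zero torsion class $L-1$ in $K$-theory. Hence mod $p$ classes of degree at most $1$ lift to $\Z$. They are then sums of classes pulled back from $S^0$ or $S^1$, and so support no differentials. A non-zero differential therefore lands in degree at least $2p+1$. This settles the case $\dim_\R C\leqslant2p$.

Suppose that $d\leqslant p+1$. Since $4p-1>2d$, only $Q_1x$ with $\deg x\geqslant2$ remains, and this has degree at least $2d-1$. By Alexander duality it suffices to show that $Q_1x\cup y=0$ in $H_c^{2d}(F;\F_p)$ for every $y\in H^*(F,F\setminus C;\F_p)$ of complementary degree. Such a $y$ has degree at most $1$.

By Alexander duality in $K$-theory and universal coefficients, $K^*(F,F\setminus C)$ is torsion-free. So $Q_1y=0$ by the second paragraph. Moreover $Q_1$ is a derivation, and it maps trivially into $H_c^{2d}(F;\F_p)$ because it kills the Thom classes of complex bundles. Thus $Q_1x\cup y=Q_1(x\cup y)=0$.
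\end{proof}

\subsection{Proof of Theorem~\ref{Local}.}\label{LocalProof}

Apply Theorem~\ref{Relative} to $[W/G]$ with $A=V/G$. Part~1 follows from Theorem~\ref{Kar}. For part~2 we obtain
\[H_c^*(Y(V);\Q)\cong\bigoplus_{(g)}H_c^{*-2\iota(g)}(V^g/C(g);\Q).\]
The summand for $(g)$ is one-dimensional, in degree $\dim V^g+2\iota(g)$, if $(g)$ is orientable, and is zero otherwise. The same description of $H_c^*(V^g/C(g);\F_p)$ holds when $p\nmid|G|$. Then $H_c^*(Y(V))$ has the same dimension over $\F_p$ as over $\Q$, which proves part~3 in case~(b).

For the other cases we put $V$ in a standard position. Each complex irreducible summand of $W$ is either irreducible over $\R$ or the complexification of a real irreducible. Replacing $V$ by an isomorphic subrepresentation, we may therefore assume that
\[W=W_+\oplus U_\C\oplus W_-,\qquad V=W_+\oplus U,\]
where $W_\pm$ are complex and $U_\C$ is the complexification of $U$. Let $\C^*$ act on the three summands with weights $1,0,-1$. The action lifts to $Y_0$. Since $\rho$ is proper, $Y_0^+=Y(W_+\oplus U_\C)$ and the fixed locus is proper over $B=U_\C/G$. Lemma~\ref{BBLemma} with $A=U/G$ gives
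\begin{equation}\label{Split}E^*_c(Y(V))\cong\bigoplus_FE_c^{*-2d_F}(F_A).\end{equation}

\medskip\noindent\textbf{Case (a).}
Splitting off $W^G$, we may assume that $n=\dim W\leqslant p+2$. If $W\neq U_\C$ then the action is non-trivial, so each $F$ has dimension at most $p+1$. By \eqref{Split} and part~1, each $K_c^*(F_A)$ is torsion-free. Now apply Lemma~\ref{AHSS}, and \eqref{Split} for integer cohomology.

If $W=U_\C$, the eigenvalues of each $g$ are closed under conjugation, so $2\iota(g)$ is the codimension of $W^g$. By part~3 of Theorem~\ref{Relative}, the fibre of $\rho$ over a point with stabilizer $H$ has no rational cohomology above degree $n-\dim_\C W^H$. Being projective, it has at most this real dimension. The points of $V=U$ with stabilizer $H$ form a set of real dimension at most $\dim_\C W^H$. So $\dim_\R Y(V)\leqslant n\leqslant2p$, and Lemma~\ref{AHSS} applies to $Y(V)\subset Y_0$.

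\medskip\noindent\textbf{Case (c).}
Choose coordinates $z_1,\dots,z_n$ that diagonalize $G$ and the decomposition of $W$, with $U=\R^S$ for some set $S$ of indices. Then $Y_0$ is a smooth toric variety. For $i\in S$ the group acts on $z_i$ by signs, so $x_i=z_i^2$ is invariant. By crepancy, $z_1\cdots z_n$ vanishes to order exactly one along each toric prime divisor. Consequently:
\begin{quote}
$(*)$\quad at most two of the $x_i$ vanish along any toric prime divisor.
\end{quote}
Let $b=(x_i)\colon Y_0\to\C^S$. The set $F_A$ in \eqref{Split} is $F\cap b^{-1}(\R^S_{\geqslant0})$. We prove that this set has torsion-free $H_c^*$ for every irreducible closed toric subvariety $F$ proper over $\C^S$, by induction on $d=\dim F$.

Discard those $x_i$ that vanish identically on $F$, so that $b(F)=\C^S$. If $d>|S|$, some non-trivial one-parameter subgroup of the torus of $F$ fixes every $x_i$. Lemma~\ref{BBLemma}, with $Z=Z^+=F$ and $B=\C^S$, reduces the claim to smaller toric subvarieties.

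Suppose that $d=|S|$. An orbit of codimension $k$ in $F$ lies on exactly $k$ toric divisors of $Y_0$ not containing $F$. By $(*)$, the number $e$ of the $x_i$ vanishing on it is at most $2k$. Its fibres under $b$ have complex dimension $(d-k)-(d-e)\leqslant e/2$. So the fibre of $b|_F$ over a point with exactly $e$ zero coordinates has real dimension at most $e$. It follows that $\dim_\R F_A\leqslant d$, and that $H_c^j(F_A;\F)=0$ for $j>d$ and every field $\F$.

For $J\subset S$ let $F_J\subset F$ be the open set where $x_i\notin\R_{\geqslant0}$ for all $i\in J$. The cohomology sheaves of $R(b|_F)_*\F$ are locally constant on torus orbits. The image $b(F_J)$ shrinks, by homotopies preserving orbits, into any small polydisc about the point with coordinates $-1$ in $J$ and $0$ elsewhere. Hence $F_J$ has the cohomology of the fibre over that point, which vanishes above degree $d-|J|$. Now $F\setminus F_A=\bigcup_iF_{\{i\}}$, and the Mayer--Vietoris spectral sequence
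\[\bigoplus_{J\subset S}H^m(F_J;\F)\Longrightarrow H^{m+|J|}(F,F\setminus F_A;\F)\]
shows that its abutment vanishes above degree $d$. By Alexander duality, $H_c^j(F_A;\F)=0$ for $j<d$. So $H_c^*(F_A;\F)$ is concentrated in one degree, independent of $\F$, and the integer cohomology is torsion-free.

\medskip\noindent\textbf{Case (d).}
Trivial summands of $V$ only shift degrees. By the K\"unneth formula we may therefore take $Y_0=\Hilb^m(\C^2)$ and $V=(V_1\times V_2)^m$, where $V_1\in\{0,\R,\C\}$ and $V_2\in\{0,\C\}$. These choices realize each multiplicity $0,\dots,4$ of the standard representation of the symmetric group.

Let $\C^*$ act on the second coordinate of $\C^2$, with weight $1$ if $V_2=\C$ and $-1$ otherwise. Apply Lemma~\ref{BBLemma} with $B=\Sym^m\C$ and $A=\Sym^mV_1$. The fixed ideals have the form $\bigoplus_kf_k(x)y^k\C[x]$, with $f_k$ monic and divisible by $f_{k+1}$. Recording the roots of the $f_k/f_{k+1}$ identifies each fixed component $F$ with a product of spaces $\Sym^a\C$, and $F_A$ with the product of the $\Sym^aV_1$. Each of these is a point, a Euclidean space or a closed half-space, and so has torsion-free $H_c^*$.\qed

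\section{The Integral Morse Inequalities.}\label{Inequalities}

It remains to add up the contributions of the critical points.

\begin{proof}[Proof of Theorem C]
By Proposition~\ref{Linearize} and Theorem~\ref{Local}, the Poincar\'e polynomials of the groups $H_c^*(Y_{U_c};\F_p)$ sum to $M^\orb_t(f)$. Filter $Y$ by the closed sets $\pi^{-1}(X_k)$ of Lemma~\ref{Cells}. In each resulting long exact sequence, the Poincar\'e polynomials of the open and closed parts together exceed that of their union by $1+t$ times a polynomial with non-negative coefficients, namely the ranks of the connecting maps. Summing over $k$ gives the first claim.

Part~3 of Theorem~\ref{Relative} gives $P_t(Y;\Q)=P_t^\orb(\X)$. Let $\tau_{i,p}$ be the least number of generators of the $p$-primary torsion of $H_i(Y;\Z)$. By universal coefficients,
\[P_t(Y;\F_p)=P_t(Y;\Q)+(1+t)\sum_i\tau_{i,p}t^i.\]
Comparing with \eqref{Hep} we find $R^\orb=R_p+\sum_i\tau_{i,p}t^i$. The second claim follows because $\tau(H_i(Y;\Z))=\max_p\tau_{i,p}$.
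\end{proof}

In particular, suppose that the hypothesis holds for all $p$ and that $M_t^\orb(f)$ contains no two consecutive powers of $t$. Then $H_*(Y;\Z)$ is free, and its ranks are the coefficients of $M_t^\orb(f)$.

\begin{question}\label{Open}
Is $H_c^*(Y(V);\Z)$ torsion-free for every crepant resolution of $W/G$ and every real subrepresentation $V$?
\end{question}

A positive answer would remove the hypothesis from Theorem~C. The case $V=0$ asks whether every crepant resolution of $\C^n/G$ has torsion-free cohomology. Theorem~\ref{Local} gives a positive answer for $n\leqslant4$, and for all $n$ if cohomology is replaced by $K$-theory.

\section{Examples.}\label{Examples}

The first example explains why torsion must be measured on $Y$ rather than on $\overline{\Lambda\X}$. The second shows that our bounds can be attained. In both, $T^4=(\C/\Z[i])^2$, with coordinates $z_1=x_1+ix_2$ and $z_2=x_3+ix_4$.

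\begin{example}[The Kummer surface.]\label{Kummer}
On $\X=[T^4/\pm1]$ the function $\sum\cos2\pi x_k$ has $M^\orb_t=1+22t^2+t^4$ \cite[\S8]{H}. Theorem~C recovers Hepworth's conclusion that the $K3$ surface has free homology with these ranks. However, $H_2(\bar\X;\Z)$ has torsion $(\Z/2)^5$ \cite{Spanier}, so that $H_3(\bar\X;\F_2)\neq0$. Thus \eqref{Hep} is false if Chen--Ruan cohomology is replaced by the age-shifted $\F_2$-cohomology of $\overline{\Lambda\X}$.\qed
\end{example}

\begin{example}[An Enriques surface.]\label{Enriques}
Let $\X=[T^4/\Gamma]$, where $\Gamma\cong(\Z/2)^2$ is generated by $-1$ and $(z_1,z_2)\mapsto(z_1+\frac12,-z_2+\frac12)$. Only $\pm1$ have fixed points, and $\bar\X$ has eight singularities $\C^2/\pm1$. The crepant resolution $Y$ is the quotient of a $K3$ surface by a free involution, and so is an Enriques surface. Hence
\[P_t^\orb(\X)=1+10t^2+t^4,\qquad\tau(H_1(Y;\Z))=\tau(H_2(Y;\Z))=1.\]
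Theorem~C shows that every Morse function has $R^\orb\geqslant t+t^2$ coefficientwise. The singular points contribute only even powers of $t$. So there must be non-singular critical points of indices $1$ and $3$, which \eqref{Hep} does not detect.

Now consider the invariant Morse function
\[f=\cos2\pi x_1\cos2\pi x_3+\cos2\pi x_2+\cos2\pi x_4.\]
The eight singular points are critical, and the dimensions of their indices are counted by $(1+t^2)(1+t)^2$. The identity class is orientable exactly when this dimension is even, and the class of $-1$ always contributes $t^2$. The other critical points have $x_1,x_3\in\{\pm\frac14\}$ and form four free orbits, counted by $t(1+t)^2$. Therefore
\[M_t^\orb(f)=(1+t^2)^2+8t^2+t(1+t)^2=1+t+12t^2+t^3+t^4=P_t(Y;\F_2),\]
and $R^\orb=t+t^2$. Since $K^0(Y)\cong\Z^{12}\oplus\Z/2$ and $K^1(Y)\cong\Z/2$, equality holds in each of Theorems A, B and C.\qed
\end{example}

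\end{document}
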